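\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\e{{\mathbf e}}
\def\Ann{\operatorname{Ann}}

\begin{document}

\title{A short proof of the Trung--Verma theorem\\ on mixed multiplicities of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem which decides when a mixed multiplicity of arbitrary ideals is positive and expresses it as a Samuel multiplicity. Two cancellations in the extended Rees algebra show that the relevant difference of the Hilbert polynomial is the Hilbert function of a single module, and localization identifies the multiplicity of this module. We also give direct proofs of the formula for mixed volumes and of Bernstein's theorem.
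\end{abstract}

\maketitle

\section*{Introduction}

We start with the two invariants involved. The \emph{mixed volume} of polytopes $Q_1,\dots,Q_n$ in $\RR^n$ is
$$MV_n(Q_1,\dots,Q_n):=\sum_{\emptyset\ne\sigma\subseteq\{1,\dots,n\}}(-1)^{n-|\sigma|}\,V_n\Big(\sum_{i\in\sigma}Q_i\Big),$$
where $V_n$ is the Euclidean volume. By a theorem of Bernstein [Be], it counts the solutions in $(\mathbb C^*)^n$ of a generic system with these Newton polytopes.

On the algebraic side, let $(A,\m)$ be a Noetherian local ring, $I$ an $\m$-primary ideal and $J_1,\dots,J_s$ arbitrary ideals. Put
$$J:=J_1\cdots J_s,\qquad d:=\dim A/(0:J^\infty),\qquad F_u:=I^{u_0}J_1^{u_1}\cdots J_s^{u_s},$$
and assume $d\ge1$. The function $H(u):=\ell(F_u/IF_u)$ is the Hilbert function of a standard multigraded algebra over $A/I$. Hence it agrees with a polynomial $P(u)$ for $u\gg0$, that is, when all components of $u$ are large [Wa], [Ba]. This polynomial has degree $d-1$, as will be reproved below. For $\alpha\in\NN^{s+1}$ with $|\alpha|=d-1$, the \emph{mixed multiplicity} $e_\alpha(I|J_1,\dots,J_s)$ is $\alpha_0!\cdots\alpha_s!$ times the coefficient of $u^\alpha$ in $P$.

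Trung and Verma linked these invariants in [TV]. Their main theorem is the following one [TV, Theorem 1.4]. Superficial sequences are defined in Section 1; if the residue field is infinite, general elements form such a sequence.

\smallskip
\noindent{\bf Theorem \ref{main}.}
\emph{Let $|\alpha|=d-1$ and let $Q$ be generated by a superficial sequence of type $(\alpha_1,\dots,\alpha_s)$. If $\dim A/(Q:J^\infty)=\alpha_0+1$, then
$$e_\alpha(I|J_1,\dots,J_s)=e(I,A/(Q:J^\infty))>0.$$
Otherwise $e_\alpha(I|J_1,\dots,J_s)=0$.}
\smallskip

For $\m$-primary ideals this goes back to Risler and Teissier [Te]. For arbitrary ideals a formula of this kind was first obtained by Viet [Vi1, Theorem 3.4] in terms of (FC)-sequences, and the case $s=1$ was treated by Trung [Tr]. Dinh and Viet [DV] deduced the above statement from Viet's theorem, and Manh and Viet [MV] gave another derivation; see the survey [DMT]. Such formulas have also been recovered from a recursion for joint reductions [Vi2] and, for general elements of one ideal, from polar cycles [CPU, Remark 5.13].

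The proofs in [Vi1], [TV], [DV] and [MV] pass from $A$ to $A/(x)$, one element $x\in J_j$ at a time. To control the Hilbert polynomial of the new ring they need the identity
$$(x)\cap F_u=xF_{u-\e_j}\qquad(u\gg0),\eqno(*)$$
where $\e_0,\dots,\e_s$ are the unit vectors. For a superficial element, $(*)$ is obtained from a series of colon and intersection formulas and the multigraded Artin--Rees lemma. The route through (FC)-sequences also needs $0:x\subseteq0:J^\infty$, which takes a further induction and Krull's intersection theorem. The process ends at the case $\alpha=(d-1,0,\dots,0)$, which is proved separately.

Our proof uses none of these steps. The point is that a Samuel multiplicity depends only on the localizations at minimal primes, so the Hilbert polynomial of $A/Q$ is not needed. If $Q=(x_1,\dots,x_m)$ with $x_i\in J_{\varepsilon_i}$, we work instead with the module
$$E=F_w\big/\textstyle\sum_i x_iF_{w-\e_{\varepsilon_i}}$$
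for one large $w$. Away from $V(IJ)$ it visibly equals $A/Q$. Its Hilbert function is a difference of $P$ by two cancellations (Lemma \ref{cancel}). Apart from this, only textbook facts on dimension and multiplicity are used.

Several ingredients are old. Studying general elements in an extended Rees algebra is an idea of Rees [Re]. Lemma \ref{cancel}(a) is the usual argument for exchanging two terms of a regular sequence, used here in the spirit of Valabrega and Valla [VV]. Freezing $u_1,\dots,u_s$ is how the case $\alpha=(d-1,0,\dots,0)$ is handled in [TV, Theorem 1.2]. What we add is that together they treat every $\alpha$ at once, without $(*)$.

Section 1 contains the whole proof of the main theorem. The other two sections cover the remaining principal results of [TV]. In Section 2 we identify mixed volumes with mixed multiplicities by a rounding argument of the kind used by Khovanskii [Kh], in place of toric rings and Ehrhart theory. In Section 3 we deduce Bernstein's theorem by means of the standard incidence variety.

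\section{Mixed multiplicities and superficial sequences}

We keep the above notation. The following standard facts will be used.

\begin{itemize}
\item[(A)] Let $E$ be a finitely generated $A$-module. If $E$ has finite length, then $I^nE/I^{n+1}E=0$ for $n\gg0$. If $\delta=\dim E\ge1$, then $\ell(I^nE/I^{n+1}E)$ is eventually a polynomial with leading term $e(I,E)\,n^{\delta-1}/(\delta-1)!$. Moreover
$$e(I,E)=\sum_\p\ell(E_\p)\,e(I,A/\p)>0,$$
where $\p$ runs over the minimal primes of $E$ with $\dim A/\p=\delta$ [Ma, Theorems 13.4 and 14.7].
\item[(B)] The associated graded ring of a Noetherian local ring with respect to a proper ideal has the same dimension as the ring [Ma, Theorem 15.7]. A finitely generated graded module $G$ over a standard $\NN$-graded algebra over an Artinian local ring has a Hilbert polynomial of degree $\dim G-1$ [BH, Theorem 4.1.3].
\end{itemize}

For completeness we first prove the known bound on the degree of $P$.

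\begin{Lemma}\label{degree}
$\deg P\le d-1$.
\end{Lemma}

\begin{proof}
Take $c\gg0$, so that $F_c$ is a module over $A'=A/(0:J^\infty)$. Take a vector $\lambda$ of positive integers at which the leading form of $P$ does not vanish, and put $K=F_\lambda$. Since $K\subseteq I$, the sum $\bigoplus_nK^nF_c/IK^nF_c$ is a finitely generated graded module over the associated graded ring of $A'$ with respect to $KA'$. Its Hilbert polynomial is $P(c+n\lambda)$, which has degree $\deg P$ in $n$. Now apply (B).
\end{proof}

A homogeneous element $z$ of a $\ZZ^{s+1}$-graded ring $C$ is \emph{filter-regular} if multiplication by $z$ is injective on $C_u$ for $u\gg0$. Clearly a homogeneous factor of a filter-regular element is filter-regular. A sequence is filter-regular if each term is filter-regular modulo the preceding ones.

\begin{Lemma}\label{cancel}
Let $a,b,z\in C$ be homogeneous, and assume that the sequence $ab,\,z$ is filter-regular. Then

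{\rm(a)} $ab$ is filter-regular in $C/zC$,

{\rm(b)} $z$ is filter-regular in $C/aC$.
\end{Lemma}

\begin{proof}
Let $f\in C_u$ with $u\gg0$. The elements below are homogeneous of degrees which differ from $u$ by fixed vectors, so the hypothesis applies to them.

(a) If $abf=zg$, then $g=abh$ for some $h$. Cancelling $ab$ gives $f=zh$.

(b) If $zf=ag$, then $z(bf)=abg$, so $bf=abh$ for some $h$. Cancelling $b$ gives $f=ah$.
\end{proof}

Define $F_u$ for all $u\in\ZZ^{s+1}$ by letting powers with negative exponent be $A$, and consider the extended Rees algebra
$$B:=\bigoplus_{u\in\ZZ^{s+1}}F_ut^u=A[It_0,J_1t_1,\dots,J_st_s,t_0^{-1},\dots,t_s^{-1}].$$
From now on
$$a:=t_0^{-1},\qquad b:=(t_1\cdots t_s)^{-1}.$$
For $u\in\NN^{s+1}$ we have $(B/aB)_u=F_u/IF_u$ and $(B/abB)_u=F_u/IJF_u$.

Let $x_i\in J_{\varepsilon_i}$ for $i=1,\dots,m$, where $m\ge0$ and $1\le\varepsilon_i\le s$, and put $z_i:=x_it_{\varepsilon_i}\in B$. Following [TV], we call $x_1,\dots,x_m$ a \emph{superficial sequence} if $z_1,\dots,z_m$ is a filter-regular sequence in
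$$S:=B/abB=\bigoplus_uF_u/F_{u+(1,\dots,1)}.$$
Its \emph{type} is $(\alpha_1,\dots,\alpha_s)$, where $\alpha_j$ is the number of $i$ with $\varepsilon_i=j$. We do not require the $\varepsilon_i$ to be ordered. Write $\Delta_jP(u):=P(u)-P(u-\e_j)$.

\begin{Proposition}\label{module}
Let $x_1,\dots,x_m$ be a superficial sequence of type $(\alpha_1,\dots,\alpha_s)$. Put $C=B/(z_1,\dots,z_m)$ and $\Delta=\Delta_1^{\alpha_1}\cdots\Delta_s^{\alpha_s}$. There is $c\in\NN^{s+1}$ such that for all $u\ge c$ and $n\ge0$,

{\rm(a)} $C_{u+(0,n,\dots,n)}\cong J^nC_u$ as $A$-modules,

{\rm(b)} $\ell(I^nC_u/I^{n+1}C_u)=\Delta P(u+n\e_0)$.
\end{Proposition}

\begin{proof}
The element $ab$ is a non-zerodivisor in $B$. Suppose that it is filter-regular in $B/(z_1,\dots,z_{i-1})$. By superficiality, Lemma \ref{cancel} applies to this ring with $z=z_i$. So $ab$ is filter-regular in $B/(z_1,\dots,z_i)$, and $z_i$ is filter-regular in $B/(a,z_1,\dots,z_{i-1})$. By induction, $ab$ is filter-regular in $C$, and $z_1,\dots,z_m$ is a filter-regular sequence in $B/aB$.

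Factoring out a filter-regular element of degree $\e_j$ applies $\Delta_j$ to the Hilbert function in large degrees. Hence there is $c\in\NN^{s+1}$ such that for all $u\ge c$, both $a$ and $b$ are injective on $C_u$ and
$$\ell((C/aC)_u)=\Delta P(u).$$

Let $u\ge c$. The maps
$$b^n:C_{u+(0,n,\dots,n)}\longrightarrow C_u,\qquad a^n:C_{u+n\e_0}\longrightarrow C_u$$
are injective. They are induced by the inclusions of $J^nF_u$ and $I^nF_u$ in $F_u$, so their images are $J^nC_u$ and $I^nC_u$. The first map proves (a). The second gives
$$(C/aC)_{u+n\e_0}=C_{u+n\e_0}/aC_{u+(n+1)\e_0}\cong I^nC_u/I^{n+1}C_u,$$
which proves (b).
\end{proof}

\begin{Theorem}\label{main}
Let $\alpha\in\NN^{s+1}$ with $|\alpha|=d-1$, and let $Q$ be generated by a superficial sequence $x_1,\dots,x_m$ of type $(\alpha_1,\dots,\alpha_s)$. If $\dim A/(Q:J^\infty)=\alpha_0+1$, then
$$e_\alpha(I|J_1,\dots,J_s)=e(I,A/(Q:J^\infty))>0.$$
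Otherwise $e_\alpha(I|J_1,\dots,J_s)=0$.
\end{Theorem}

\begin{proof}
Let $C$, $\Delta$ and $c$ be as in Proposition \ref{module}. Choose $v$ with $\Ann C_c:J^v=\Ann C_c:J^\infty$, and put $w=c+(0,v,\dots,v)$,
$$E:=C_w=F_w\big/\textstyle\sum_ix_iF_{w-\e_{\varepsilon_i}},\qquad \bar A:=A/(Q:J^\infty).$$

By Lemma \ref{degree}, $\Delta P$ has degree at most $d-1-m=\alpha_0$, and its coefficient of $u_0^{\alpha_0}$ is $e_\alpha/\alpha_0!$, where $e_\alpha=e_\alpha(I|J_1,\dots,J_s)$. So Proposition \ref{module}(b) reads
$$\ell(I^nE/I^{n+1}E)=\frac{e_\alpha}{\alpha_0!}\,n^{\alpha_0}+\{\text{terms of lower degree}\}.$$
By (A), $e_\alpha=e(I,E)>0$ if $\dim E=\alpha_0+1$, and $e_\alpha=0$ otherwise.

It remains to replace $E$ by $\bar A$. If $\p$ is a prime not containing $IJ$, then $(F_u)_\p=A_\p$ for all $u$, whence
$$E_\p=(A/Q)_\p=\bar A_\p.$$
By Proposition \ref{module}(a), $E\cong J^vC_c$. Thus the annihilators of $E$ and $\bar A$ are $\Ann C_c:J^\infty$ and $Q:J^\infty$. Both are saturated with respect to $J$, so none of their minimal primes contains $J$. The last display therefore holds at every minimal prime $\p\ne\m$ of either module, and at all primes contained in such a $\p$. Hence $E$ and $\bar A$ have the same minimal primes other than $\m$, with the same lengths. By (A), either both have finite length, or they have the same dimension and the same multiplicity.
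\end{proof}

The empty sequence gives $e_{(d-1,0,\dots,0)}=e(I,A/(0:J^\infty))>0$, so $\deg P=d-1$. The theorem for homogeneous ideals and elements of a standard graded algebra over a field follows by localizing at the maximal graded ideal.

We turn to general elements, where the argument is the usual prime avoidance. Let $k=A/\m$ be infinite and let $y_1,\dots,y_r$ generate $J_j$. A property holds for a \emph{general} element of $J_j$ if it holds for $x=\sum c_ly_l$ whenever the residue of $(c_1,\dots,c_r)$ lies in a certain non-empty Zariski-open subset of $k^r$. In a sequence of general elements, each open set may depend on the elements already chosen.

\begin{Lemma}\label{general}
If $k$ is infinite, general elements $x_i\in J_{\varepsilon_i}$, $i=1,\dots,m$, form a superficial sequence.
\end{Lemma}

\begin{proof}
Put $j=\varepsilon_i$. Let $L$ be the ideal generated by $J_jt_j$ in the Noetherian ring $D=S/(z_1,\dots,z_{i-1})$. For each associated prime of $D$ not containing $L$, the vectors $(c_l)\in A^r$ for which $\sum c_ly_lt_j$ lies in this prime form a proper submodule. By Nakayama's lemma its image in $k^r$ is a proper subspace. Choose the coefficients of $x_i$ outside these finitely many subspaces.

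Every associated prime of $N=0:_Dz_i$ is associated to $D$ and contains $z_i$, hence contains $L$. So $L^hN=0$ for some $h$. Since $N$ has finitely many homogeneous generators and $D_u\subseteq L^h$ for $u_j\ge h$, we get $N_u=0$ for $u\gg0$.
\end{proof}

\begin{Corollary}[{[TV, Corollary 1.6]}]
If $k$ is infinite, the conclusion of Theorem \ref{main} holds for an ideal $Q$ generated by $\alpha_j$ general elements of $J_j$, $j=1,\dots,s$. \qed
\end{Corollary}

\noindent{\bf Remark.}
Although $(*)$ was not used, it follows quickly for the whole sequence. The kernel of $C\to C[1/ab]=(A/Q)[t_0^{\pm1},\dots,t_s^{\pm1}]$ is killed by a fixed power of $ab$, because $C$ is Noetherian. This power is filter-regular, so $C_u=(F_u+Q)/Q$ for $u\gg0$. In particular, $S/(z_1,\dots,z_m)$ agrees in large degrees with the algebra $S$ formed over $A/Q$. By induction on $m$, a sequence is therefore superficial if and only if each $x_i$ is superficial in $A/(x_1,\dots,x_{i-1})$. So Theorem \ref{main} also holds with this recursive form of the definition, which is the one used in [DV].

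\section{Mixed volumes and sums of lattice points}

Let $k$ be a field, $A=k[X_0,\dots,X_n]$ and $I=\m=(X_0,\dots,X_n)$. For $i=1,\dots,s$ let $J_i$ be generated by a non-empty set $M_i$ of monomials of the same degree, and put $M_0=\{X_0,\dots,X_n\}$. Let $\Gamma_i\subset\ZZ^n$ be the set of exponents obtained from $M_i$ by setting $X_0=1$, and let $Q_i$ be its convex hull. Here $d=n+1$. Let $P_n$ be the part of degree $n$ of $P$, and write $u\mathbf Q=u_0Q_0+\dots+u_sQ_s$.

\begin{Theorem}\label{volume}
$P_n(u)=V_n(u\mathbf Q)$ for all real vectors $u\ge0$.
\end{Theorem}

\begin{proof}
For $u\in\NN^{s+1}$ let $\Gamma(u)$ be the set of sums of $u_0$ points of $\Gamma_0$, \dots, $u_s$ points of $\Gamma_s$, repetitions allowed. The ideal $F_u$ is generated by monomials of a single degree. They form a basis of $F_u/\m F_u$ and correspond bijectively to the points of $\Gamma(u)$. Thus $H(u)=|\Gamma(u)|$. Clearly $\Gamma(u)\subseteq u\mathbf Q\cap\ZZ^n$.

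Conversely, write a point $p\in u\mathbf Q\cap\ZZ^n$ as
$$p=\sum_i\sum_{q\in\Gamma_i}\lambda_{iq}\,q,\qquad\lambda_{iq}\ge0,\qquad\sum_{q\in\Gamma_i}\lambda_{iq}=u_i.$$
Round each $\lambda_{iq}$ up or down to an integer, keeping the sums $u_i$. This gives $p'\in\Gamma(u)$ with $p-p'\in[-N,N]^n$, where the integer $N$ depends only on the sets $\Gamma_i$. The vector $p-p'+(N,\dots,N)$ has non-negative integer entries with sum at most $2nN$. It is a sum of $2nN$ points of $\Gamma_0$, since $\Gamma_0$ consists of $0$ and the unit vectors. Hence $p+(N,\dots,N)\in\Gamma(u+2nN\e_0)$, and
$$H(u)\le|u\mathbf Q\cap\ZZ^n|\le H(u+2nN\e_0).$$

Let $u$ have positive integer entries. Replace $u$ by $ru$, divide by $r^n$ and let $r\to\infty$. The outer terms tend to $P_n(u)$, and the middle term is a Riemann sum for $V_n(u\mathbf Q)$. The resulting equality extends to all real $u\ge0$ by homogeneity and continuity.
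\end{proof}

\begin{Corollary}[{[TV, Corollary 2.5]}]\label{mixed}
If $s=n$, then
$$MV_n(Q_1,\dots,Q_n)=e_{(0,1,\dots,1)}(\m|J_1,\dots,J_n).$$
\end{Corollary}

\begin{proof}
By Theorem \ref{volume}, the left side equals
$$\sum_{\sigma\subseteq\{1,\dots,n\}}(-1)^{n-|\sigma|}P_n\Big(\sum_{i\in\sigma}\e_i\Big).$$
A monomial of $P_n$ which omits one of $u_1,\dots,u_n$ contributes zero to this sum. So the sum is the coefficient of $u_1\cdots u_n$.
\end{proof}

\section{Application to Bernstein's theorem}

Let $k$ be algebraically closed and $T=(k^*)^n$. We need the conservation of number in the following standard form.

\begin{itemize}
\item[(C)] Let $\pi:W\to V$ be a dominant morphism of smooth irreducible varieties of the same dimension, and $\delta=[k(W):k(V)]$. Every finite fibre has at most $\delta$ points. Over a non-empty open subset of $V$ the fibres are finite schemes of length $\delta$, and they are reduced if $\operatorname{char}k=0$.
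\end{itemize}

\noindent The first assertion reduces by Zariski's main theorem to the case of a finite morphism, which is in [Sh, Ch.~II, \S6.3]. The second follows from generic flatness and generic smoothness.

\begin{Theorem}
Let $f_1,\dots,f_n$ be non-zero Laurent polynomials in $X_1,\dots,X_n$ with Newton polytopes $Q_1,\dots,Q_n$. If they have finitely many common zeros in $T$, then they have at most $MV_n(Q_1,\dots,Q_n)$ of them. If $\operatorname{char}k=0$, a generic system with the same monomials has exactly this number of zeros in $T$.
\end{Theorem}

\begin{proof}
Homogenize the $f_i$ and multiply them by monomials, so that they become forms in $A=k[X_0,\dots,X_n]$ divisible by $X_0\cdots X_n$. This changes neither the zeros in $T\subset\PP^n$ nor the mixed volume. Let $M_i$ be the set of monomials of $f_i$ and $J_i=(M_i)$. Then $\sqrt J=(X_0\cdots X_n)$.

Let $V$ be the affine space of systems $g=(g_1,\dots,g_n)$ with $g_i$ in the span of $M_i$, and let
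$$W=\{(p,g)\in T\times V\mid g_1(p)=\dots=g_n(p)=0\}.$$
Solving each equation for one coefficient gives $W\cong T\times k^{\dim V-n}$. The fibre of the projection $\pi:W\to V$ over $g$ is the zero scheme of $g$ in $T$. If $\pi$ is dominant, let $\delta$ be its degree. Otherwise put $\delta=0$; then the generic fibre and all finite fibres are empty. In both cases the conclusions of (C) hold, so it suffices to prove $\delta=MV_n(Q_1,\dots,Q_n)$.

Let $U\subseteq V$ be a non-empty open set over which the fibres have length $\delta$. We can choose $g\in U$ which is superficial in $A_\m$, one component at a time. Indeed, the $g_i$ for which $(g_1,\dots,g_i)$ extends to a point of $U$ form a non-empty open set, and this set meets the one given by Lemma \ref{general}.

Put $Q=(g_1,\dots,g_n)$. Then $Q:J^\infty$ is the homogeneous ideal of the finite scheme $\pi^{-1}(g)\subset\PP^n$. So $A/(Q:J^\infty)$ is zero if $\delta=0$, and it has dimension one and multiplicity $\delta$ if $\delta>0$. In either case Theorem \ref{main} and Corollary \ref{mixed} give
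$$\delta=e_{(0,1,\dots,1)}(\m|J_1,\dots,J_n)=MV_n(Q_1,\dots,Q_n).$$
\end{proof}

\end{document}
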